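# Local decoding through fixed wires: a converse for arbitrary decoders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider storing a sparse binary vector so that each coordinate can be recovered from a few stored bits at fixed positions. This is the non-adaptive bit-probe membership problem. For length $m$, weight at most $n$ and $t$ probes, majority decoding uses about $n(m/n)^{2/t}$ bits, while the known lower bounds are about $n(m/n)^{1/t}$. We show that the exponent $1/t$ cannot be approached. Every scheme, whatever its decoders, needs $\Omega_t\big(n(m/n)^{1/\lceil 0.773t\rceil}\big)$ bits, for all $n$ from a constant up to $m$. This improves the known exponent for every $t\ge5$, and by a factor of about $1.29$ for large $t$. The proof splits the patterns accepted by a decoder into two classes. One class is detected by a polynomial of low degree, so it can seldom be used. The other is small, and a stored set built from the halving algorithm of online learning forces the encoder out of it. The exact exponent remains open.

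**Index terms.** Bit-probe complexity, set membership, bipartite graphs, polynomial method, worst-case source coding.

## I. Introduction

A binary vector of length $m$ with at most $n$ ones can be described by about $n\log(m/n)$ bits. That figure assumes a decoder which sees the whole description. Suppose instead that each coordinate $u$ has its own decoder, permanently wired to $t$ stored bits. The simplest such decoder outputs
$$x_{\ell_1(u)}\wedge x_{\ell_2(u)}\wedge\cdots\wedge x_{\ell_t(u)}. \tag{1}$$
With about $tn\,m^{1/t}$ stored bits, rule (1) recovers most sparse vectors correctly. It does not recover all of them, because $t$ well-placed ones can imitate another one. The known remedy is a majority vote, which doubles the exponent from $1/t$ to about $2/t$.

One might hope that a more elaborate Boolean function would bring the exponent back to about $1/t$. We prove that no function does.

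### A. From defect tolerance to bit probes

Tang, Wang, Polyanskiy and Wornell [1] study bipartite graphs with the following property. However the left nodes are labeled, the right nodes can be labeled so that each left node has a prescribed number of matching neighbors. The graph is fixed before the labels are known. For binary labels and vanishing redundancy, they find that two wires are needed per matching neighbor.

When the matching neighbors are a majority, the right labels encode the left labels and can be decoded locally. The limits of [1] therefore give converse bounds for bit-probe schemes that decode by a threshold [1, Sec. VI-C]. This leaves a basic question. Is the loss caused by the threshold, or by fixing the wires in advance? Answering it requires a converse that holds for every decoder.

### B. Relation to prior work

Buhrman, Miltersen, Radhakrishnan and Venkatesh [2] proved the lower bound $\Omega(t\,n(m/n)^{1/t})$. Radhakrishnan, Sen and Venkatesh [3] gave an algebraic proof that also covers quantum probes. Alon and Feige [4] studied two, three and four probes. Garg and Radhakrishnan proved the lower bound $\frac1{15}m^{(1-4^t/n)/(t-1)}$ for $n\ge4^t$ [5], and $\Omega(\sqrt{mn})$ for three non-adaptive probes [6]. We know of no earlier bound for general $t$ and arbitrary decoders with an exponent above $1/(t-1)$.

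The best non-adaptive constructions for general $t$ use majority decoding on random graphs [2], [6]. Baig, Kumar, Saw and Tripathi [7] sharpened them to
$$s=O_t\big(n(m/n)^{1/\lfloor (t-1)/2\rfloor}\big),\qquad t\ge5, \tag{2}$$
and list the gap to $1/t$ as open. The version with a random source is studied in [8]. Lower bounds with exponent near $2/t$ are known for problems whose answers have limited independence [9], but the answers to membership queries are almost all zero.

Our ingredients have several sources.

- The independence count in Lemma 6 is that of [3], with a polynomial of lower degree in place of the decoder. Such polynomials were used for particular three-bit decoders in [6], and for irredundant constraints in [10], [11].
- The dimension count in Lemma 4 is standard; see, for example, [12].
- Lemma 5 is the halving algorithm [13].
- Forcing stored bits through the choice of the stored set appears in [5].

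The new steps are the division of an arbitrary decoder between the algebraic and forcing arguments, and a sampling process that combines them at every density.

### C. Problem formulation

We identify the vector with its support $S\subseteq[m]$. The wires and decoders are chosen first. Then $S$ is chosen adversarially, and the encoder sets the stored bits with no computational restriction. We ask for the least number of stored bits, with $t$ fixed.

Section II states the results and Section III illustrates them. Section IV treats bounded $n$, where the proof is short. Section V treats all $n$, and Section VI discusses consequences.

We write $[n]=\{1,\dots,n\}$ and $\binom{s}{\le D}=\sum_{j\le D}\binom sj$. The binary entropy function is $h$. Throughout, $t\ge2$.

## II. Problem setup and main results

### A. Bit-probe model

**Definition 1.** An *$(m,n,s,t)$-scheme* gives each $u\in[m]$ addresses $\ell_1(u),\dots,\ell_t(u)\in[s]$ and a decoder $f_u:\{0,1\}^t\to\{0,1\}$. For $x\in\{0,1\}^s$, the *pattern* read by $u$ is
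$$x[u]=(x_{\ell_1(u)},\dots,x_{\ell_t(u)}).$$
We say that $x$ *encodes* $S$ if $f_u(x[u])=1$ exactly when $u\in S$. Every $S\subseteq[m]$ with $|S|\le n$ must have an encoding.

Restricting a scheme to part of the universe gives a scheme. If $n\le m$, then $s\ge n$, since the subsets of an $n$-set need distinct encodings.

A decoder $f$ *accepts* $y$ if $f(y)=1$ and *rejects* it otherwise. We attach two objects to a decoder.

**Definition 2.** A *test* for $f$ is a polynomial $p$ in $t$ variables, over any field, that vanishes on every rejected pattern. An accepted pattern is *hard* for $p$ if $p$ vanishes on it too.

**Definition 3.** A *guessing tree* of depth $k$ has as its nodes the sequences $\pi=(v_1,\dots,v_j)\in[t]^j$ with $0\le j\le k$. Write $\pi_i=(v_1,\dots,v_i)$, and let $\pi v$ be $\pi$ followed by $v$. Each node of depth less than $k$ carries a guess $z_\pi\in\{0,1\}^t$. Put
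$$\mathcal C_\pi=\{y\in\{0,1\}^t:\ y(v_i)\ne z_{\pi_{i-1}}(v_i)\text{ for } i=1,\dots,j\}.$$
The tree *exhausts* a set $\mathcal H$ of patterns if $\mathcal C_\pi\cap\mathcal H=\emptyset$ for every leaf $\pi$.

Thus $\mathcal C_\pi$ consists of the patterns that contradict the successive guesses in the coordinates listed by $\pi$.

### B. Preview of main results

Let $a(t)$ be the least positive integer $a$ such that
$$\sum_{j>a}\binom tj<2^a. \tag{3}$$

**Theorem 1.** There is a constant $c_t>0$ such that every $(m,n,s,t)$-scheme with $2t^{a(t)}\le n\le m$ satisfies
$$s\ \ge\ c_t\,n\,(m/n)^{1/a(t)}.$$
Moreover, $a(t)\le\lceil0.773\,t\rceil$, and $a(t)\le t-2$ for all $t\ge5$.

The following table compares the exponents.

| $t$ | 5 | 6 | 7 | 8 | 9 | 10 | 20 |
|---|---|---|---|---|---|---|---|
| Earlier converse [5] | 1/4 | 1/5 | 1/6 | 1/7 | 1/8 | 1/9 | 1/19 |
| Theorem 1 | 1/3 | 1/4 | 1/5 | 1/6 | 1/6 | 1/7 | 1/15 |
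| Achievable, by (2) | 1/2 | 1/2 | 1/3 | 1/3 | 1/4 | 1/4 | 1/9 |

Theorem 1 follows from a bound for an individual decoder.

**Theorem 2.** Let $1\le d,k\le t$. Suppose that all elements of an $(m,n,s,t)$-scheme have the same decoder $f$. Suppose also that $f$ has a test of degree at most $d$ whose hard patterns are exhausted by a guessing tree of depth $k$. If $2t^k\le n\le m$, then
$$m\le C_t\,n\,(s/n)^{\max(d,k)},$$
where $C_t\ge1$ depends only on $t$.

For monotone decoders, which include all thresholds, this gives an exponent asymptotic to that of (2).

**Corollary 3.** If every decoder is monotone and $2t^{\lfloor t/2\rfloor}\le n\le m$, then $s=\Omega_t\big(n(m/n)^{1/\lceil t/2\rceil}\big)$.

## III. Examples of decoders

The two parts of Theorem 2 are effective against opposite kinds of decoder.

1) *Conjunction.* Rule (1) accepts a single pattern. Take the test $p=0$ and guess that pattern. Then $d=k=1$ is allowed, and $s=\Omega_t(m)$.

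2) *Parity.* Here half of all patterns are accepted. However, $y_1+\dots+y_t$ is a test over $\mathbb F_2$ with no hard patterns. Again $s=\Omega_t(m)$.

3) *Monotone decoders.* Put $d=\lceil t/2\rceil$ and $k=t-d$. Over the reals, let $p$ be the sum of the monomials $\prod_{v:\,w(v)=1}y_v$ over all accepted patterns $w$ of weight at most $d$. By monotonicity $p$ is a test, and every hard pattern has weight greater than $d$.

Let $z_\pi$ have zeros exactly in the coordinates listed by $\pi$. If a leaf $\pi$ repeats a coordinate, then $\mathcal C_\pi$ is empty. Otherwise every pattern in $\mathcal C_\pi$ has at least $k$ zeros and is not hard. So this tree exhausts the hard patterns.

## IV. Bounds for bounded $n$

### A. Two basic facts about decoders

**Lemma 4.** Every decoder has a test of degree at most $d$ with at most $D=\sum_{j>d}\binom tj$ hard patterns.

*Proof.* The real functions of degree at most $d$ on $\{0,1\}^t$ form a space of dimension $2^t-D$. Those vanishing on $f^{-1}(0)$ form a subspace of dimension $e\ge|f^{-1}(1)|-D$. A space of functions of dimension $e$ projects onto some $e$ of its coordinates, so it contains a function with at least $e$ nonzero values. These values all lie on accepted patterns, which leaves at most $D$ hard ones. ∎

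**Lemma 5.** Any set $\mathcal H$ of fewer than $2^k$ patterns is exhausted by a guessing tree of depth $k$.

*Proof.* Working down from the root, let $z_\pi$ be the coordinatewise majority of $\mathcal H\cap\mathcal C_\pi$, with ties broken arbitrarily. Then $|\mathcal H\cap\mathcal C_{\pi v}|\le\frac12|\mathcal H\cap\mathcal C_\pi|$ for every $v$. At a leaf the size is below one. ∎

### B. Counting easy tuples

From here through Section V-C, we fix a scheme, a test $p$ and a guessing tree as in Theorem 2. The tree has $L=1+t+\dots+t^k\le2t^k$ nodes.

Call a tuple $(u_1,\dots,u_r)\in[m]^r$ *easy* if some encoding $x$ of some set of size at most $n$ has $p(x[u_i])\ne0$ for all $i$. Repetitions are allowed. Every subtuple of an easy tuple is easy.

**Lemma 6.** There are at most $n^r\binom{s}{\le dr}$ easy $r$-tuples.

*Proof.* For $T=(u_1,\dots,u_r)$, put $P_T(x)=\prod_ip(x[u_i])$. This is a function of degree at most $dr$ on $\{0,1\}^s$.

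Choose an easy tuple $T_1$, witnessed by an encoding $x^{(1)}$ of a set $S_1$. All its entries lie in $S_1$, because $p$ is a test. Discard the at most $n^r$ tuples with all entries in $S_1$. Repeat until no easy tuple remains, obtaining $T_1,\dots,T_J$.

We have $P_{T_i}(x^{(i)})\ne0$. For $j>i$, the tuple $T_j$ has an entry outside $S_i$, which reads a rejected pattern from $x^{(i)}$. Hence $P_{T_j}(x^{(i)})=0$. The functions $P_{T_i}$ are therefore linearly independent, and $J\le\binom{s}{\le dr}$. ∎

### C. Forcing converse

Call a node $\pi$ *positive* if it is a leaf or if $f(z_\pi)=0$. We will assign elements to nodes, and store an element exactly when its node is positive. An element $u$ assigned to an internal node $\pi$ then satisfies $f(x[u])\ne f(z_\pi)$ for every encoding $x$ of the stored set. In particular,
$$x[u]\ne z_\pi. \tag{4}$$

**Proposition 7.** If $n\ge L$, then $m\le L\binom{s}{\le d}+L\binom tk s^k$.

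*Proof.* We may take $n=L$. Suppose that the inequality fails. Delete all elements that are easy as 1-tuples. By Lemma 6, more than $L\binom tks^k$ elements remain.

Say that two elements *agree on* $Y\subseteq[t]$ if their addresses $\ell_v$ coincide for all $v\in Y$. Whenever, for some $Y$ of size $k$, a nonempty agreement class has fewer than $L$ remaining elements, delete that class. There are at most $\binom tks^k$ classes, so a nonempty set $U$ survives. On any set of at most $k$ coordinates, each element of $U$ agrees with at least $L$ elements of $U$.

We can therefore choose distinct elements $u_\pi\in U$, one for each node, so that $u_{\pi v}$ agrees with $u_\pi$ on the coordinates listed in $\pi v$. Let $x$ encode the set of all $u_\pi$ with $\pi$ positive.

We walk down from the root, maintaining $x[u_\pi]\in\mathcal C_\pi$. This holds at the root. At an internal node, (4) gives a coordinate $v$ in which $x[u_\pi]$ differs from $z_\pi$. The agreement of $u_{\pi v}$ with $u_\pi$ then gives $x[u_{\pi v}]\in\mathcal C_{\pi v}$.

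At the leaf reached, $u_\pi$ is stored, so its pattern is accepted. That pattern lies in $\mathcal C_\pi$, so it is not hard. Thus $u_\pi$ is easy, although all easy elements were deleted. ∎

## V. The converse at all densities

Each level of the preceding tree fixes one address, which can shrink the universe by a factor $s$. To lose only a factor of order $s/n$, we confine the address to a random set of order $n$ positions.

Put $\sigma=s/n\ge1$ and $a=\max(d,k)$. We assume that
$$n\ge n_0\qquad\text{and}\qquad m\ge Cn\sigma^a, \tag{5}$$
where $n_0$ and $C$ are sufficiently large in terms of $t$, and derive a contradiction. All constants below can be chosen in terms of $t$ alone, since $d,k\le t$.

### A. The sampling process

Define
$$\theta_0=b_0=1,\qquad \theta_{j+1}=\frac{\theta_j^2}{16t^2},\qquad b_j=\Big\lceil\frac{32(b_0+\dots+b_{j-1})}{\theta_j}\Big\rceil\quad(j\ge1).$$
Let $b=\sum_{j=0}^kt^jb_j$, $N=\lfloor n/b\rfloor$ and $N_j=b_jN$. Taking $n_0\ge2b$ ensures that $N\ge n/(2b)$.

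Process the nodes in a fixed order of nondecreasing depth. Each node $\pi$ has a probability measure $\mu_\pi$ on $[m]$, and the root has the uniform measure. At a node of depth $j$, draw $N_j$ *samples* $u_{\pi,1},\dots,u_{\pi,N_j}$. Given all earlier draws, they are independent with law $\mu_\pi$. If $j<k$, define for each $v\in[t]$
$$\mu_{\pi v}=\frac1{N_j}\sum_{i=1}^{N_j}\mu_\pi\big(\,\cdot\mid \ell_v=\ell_v(u_{\pi,i})\big). \tag{6}$$
There are $bN\le n$ samples in all.

Averaging (6) over the samples at $\pi$ returns $\mu_\pi$. So the measures along any path from the root form a martingale. Their supports are also nested.

### B. Auxiliary results about the samples

Call a sample *stale* if the same element was drawn at an earlier node, and *fresh* otherwise.

**Lemma 8.** With probability at least $3/4$, every node of depth $j$ has at most $\theta_kN_j/8$ stale samples, for all $j$.

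*Proof.* Let $u$ be a sample at $\pi=(v_1,\dots,v_j)$. Write $\mu_i=\mu_{\pi_i}$ and $R_i=\mu_i(u)/\mu_{i-1}(u)$. Let $\nu$ be the law of $\ell_{v_i}$ under $\mu_{i-1}$, and let $\hat\nu$ be its empirical law over the samples at $\pi_{i-1}$. Equation (6) says that
$$\mu_i(w)=\mu_{i-1}(w)\,\frac{\hat\nu(\ell_{v_i}(w))}{\nu(\ell_{v_i}(w))}.$$
By the martingale property, $u$ has law $\mu_i$ given $\mu_0,\dots,\mu_i$. Summing over the respective supports, we get
$$\mathbb E R_i=\mathbb E\sum_w\frac{\mu_i(w)^2}{\mu_{i-1}(w)}=\mathbb E\sum_\xi\frac{\hat\nu(\xi)^2}{\nu(\xi)}\le1+\frac sN\le3b\sigma.$$
Here we used $\mathbb E[\hat\nu(\xi)^2\mid\nu]\le\nu(\xi)^2+\nu(\xi)/N$ and the fact that there are $s$ addresses.

Let $K=64kL/\theta_k$. By Markov's inequality, except with probability $k/K$,
$$\mu_\pi(u)=\frac1m\prod_{i=1}^jR_i\le\delta,\qquad\text{where }\delta=\frac{(3bK\sigma)^k}{m}.$$
At most $n$ elements were drawn at earlier nodes. Those of $\mu_\pi$-mass at most $\delta$ have total mass at most $n\delta$. Hence $u$ is stale with probability at most $k/K+n\delta$.

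By (5), this is at most $\theta_k/(32L)$ when $C$ is large. A second application of Markov's inequality bounds the failure probability at each node by $1/(4L)$. There are $L$ nodes. ∎

For $x\in\{0,1\}^s$ and a node $\pi$ of depth $j$, put
$$G_\pi(x)=\{u\in\operatorname{supp}\mu_\pi:\ x[u]\in\mathcal C_\pi\}.$$
The *core* of this set consists of those $u\in G_\pi(x)$ for which
$$\mu_\pi\big(G_\pi(x)\mid\ell_v=\ell_v(u)\big)\ge\frac{\theta_j}{2t}\qquad\text{for every }v\in[t]. \tag{7}$$

**Lemma 9.** With probability at least $3/4$, the following holds for every node $\pi$, of depth $j$, and every $x\in\{0,1\}^s$. If $\mu_\pi(G_\pi(x))\ge\theta_j$, then at least $\theta_jN_j/4$ samples at $\pi$ lie in the core of $G_\pi(x)$.

*Proof.* At the root the core is $[m]$. So let $\pi=(v_1,\dots,v_j)$ with $j\ge1$, and condition on all earlier draws.

For a fixed $v$, the elements of $G_\pi(x)$ that violate (7) have total mass at most $\theta_j/(2t)$. Thus the core has mass at least $\theta_j/2$. By the Chernoff bound, it receives fewer than $\theta_jN_j/4$ samples with probability at most $e^{-\theta_jN_j/16}$.

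For $u$ in the support of $\mu_\pi$, the address $\ell_{v_i}(u)$ is the $v_i$-th address of one of the samples at $\pi_{i-1}$. Membership in $\mathcal C_\pi$ depends only on the coordinates $v_1,\dots,v_j$. Therefore $G_\pi(x)$, and with it the core, is determined by at most $M=N_0+\dots+N_{j-1}$ fixed bits of $x$.

Since $\theta_jN_j\ge32M$, the failure probability at $\pi$ is at most $2^Me^{-2M}\le e^{-N}$. Finally, $Le^{-N}\le1/4$ when $n_0$ is large. ∎

The samples at a leaf are correlated through (6). The next lemma shows that they are still independent enough for Lemma 6 to apply.

**Lemma 10.** Put $\theta=\theta_k/8$. With probability at least $3/4$, no leaf has $\theta N_k$ or more samples that together form an easy tuple.

*Proof.* Fix a leaf $\pi$. Let $\beta_j(r)$ be the probability that $r$ conditionally independent draws from $\mu_{\pi_j}$ form an easy tuple. This probability is averaged over the whole process.

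We first show that
$$\beta_{j+1}(2r)\le\beta_j(r)+(8r/N)^r. \tag{8}$$
By (6), a draw from $\mu_{\pi_{j+1}}$ chooses a uniform index $i\in[N_j]$. It then draws from $\mu_{\pi_j}$, conditioned on sharing the address $\ell_{v_{j+1}}$ with the $i$-th sample at $\pi_j$.

If $2r$ draws use fewer than $r$ distinct indices, then at least $r$ of them repeat an earlier index. This has probability at most $\binom{2r}{r}(2r/N)^r\le(8r/N)^r$.

Otherwise, keep the first $r$ draws with distinct indices. They depend on distinct samples at $\pi_j$. Given the indices and $\mu_{\pi_j}$, they are therefore independent with law $\mu_{\pi_j}$. Since subtuples of easy tuples are easy, (8) follows.

Now set
$$B=(2/\theta)^{2^k},\qquad \epsilon=\frac1{2^{k+3}B},\qquad\tau=\lfloor\epsilon N\rfloor,\qquad r=2^k\tau.$$
For large $n_0$ we have $\tau\ge\epsilon n/(4b)$ and $1\le d\tau\le n\le s$. Lemma 6 and (5) give
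$$\beta_0(\tau)\le\Big(\frac nm\Big)^\tau\binom{s}{\le d\tau}\le\Big(\frac nm\Big(\frac{es}{\tau}\Big)^d\Big)^\tau\le\Big(\frac{(4eb/\epsilon)^d}{C}\Big)^\tau\le(2B)^{-\tau},$$
provided that $C\ge2B(4eb/\epsilon)^d$.

Apply (8) successively at lengths $\tau,2\tau,\dots,2^{k-1}\tau$. Each of the $k$ error terms is at most $(2^{k+2}\epsilon)^\tau=(2B)^{-\tau}$. Hence
$$\beta_k(r)\le(k+1)(2B)^{-\tau}.$$

Suppose that at least $\theta N_k$ samples at $\pi$ form an easy tuple. Since $r\le\theta N_k/2$, a uniformly random sequence of $r$ distinct sample indices lies among them with probability at least $(\theta/2)^r=B^{-\tau}$. Unconditionally, such a sequence gives an easy tuple with probability $\beta_k(r)$. So the supposed event has probability at most
$$B^\tau\beta_k(r)\le(k+1)2^{-\tau}.$$
The sum over the $t^k$ leaves is at most $1/4$ when $n_0$ is large. ∎

### C. Converse and proof of Theorem 2

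Assume (5), and fix an outcome for which the conclusions of Lemmas 8–10 all hold. Assign each sampled element to the first node at which it was drawn. Let $S$ be the set of elements assigned to positive nodes. Then $|S|\le n$, so some $x$ encodes $S$.

We find a path from the root along which
$$\mu_\pi(G_\pi(x))\ge\theta_j, \tag{9}$$
where $j$ is the depth of $\pi$. This holds at the root. At any node where it holds, Lemmas 8 and 9 give at least $\theta_jN_j/8$ fresh samples in the core of $G_\pi(x)$.

Suppose that $\pi$ is internal. By (4), the pattern of each of these samples differs from $z_\pi$. So there is one coordinate $v$ in which at least $\theta_jN_j/(8t)$ of them differ from $z_\pi$.

Let $u$ be such a sample. Every $w\in G_\pi(x)$ with $\ell_v(w)=\ell_v(u)$ reads the same bit as $u$ in coordinate $v$. Hence $w\in G_{\pi v}(x)$. By (7), the conditional measure that $u$ contributes to (6) gives $G_{\pi v}(x)$ mass at least $\theta_j/(2t)$. Therefore
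$$\mu_{\pi v}(G_{\pi v}(x))\ge\frac{\theta_j}{8t}\cdot\frac{\theta_j}{2t}=\theta_{j+1},$$
which is (9) at $\pi v$.

We thus reach a leaf $\pi$ with at least $\theta_kN_k/8$ fresh samples in $G_\pi(x)$. They belong to $S$, so their patterns are accepted. These patterns lie in $\mathcal C_\pi$, so none is hard. Hence $p$ is nonzero on all of them, and the samples form an easy tuple. This contradicts Lemma 10.

We have shown that $m<Cn\sigma^a$ whenever $n\ge n_0$. For $2t^k\le n<n_0$, Proposition 7 gives $m=O_t(s^a)=O_t(n\sigma^a)$, because $n$ is bounded in terms of $t$. ∎

### D. Proofs of Theorem 1 and Corollary 3

There are $2^{2^t}$ decoders, so some $m'\ge2^{-2^t}m$ elements share one. Restrict the scheme to these elements, and put $d=k=a(t)$.

By Lemma 4 and (3), the common decoder has a test of degree at most $d$ with fewer than $2^k$ hard patterns. By Lemma 5, a tree of depth $k$ exhausts them. If $m'\ge n$, Theorem 2 gives
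$$m'\le C_t\,n(s/n)^{a(t)}.$$
If $m'<n$, the same inequality holds because $s\ge n$. Solving for $s$ proves the bound of Theorem 1.

For the estimates on $a(t)$, note that $h(0.773)<0.7728$. With $a=\lceil0.773t\rceil$, the entropy bound for binomial tails gives
$$\sum_{j>a}\binom tj\le2^{t\,h(0.773)}<2^a.$$
For $a=t-2$, condition (3) reads $t+1<2^{t-2}$, which holds for all $t\ge5$.

Corollary 3 follows by the same restriction to a common decoder, using the test and tree of Section III, example 3. ∎

## VI. Discussion

### A. Implications for local source codes

Suppose that all vectors with a fraction at most $\delta$ of ones must be stored, and that $m\to\infty$. Theorem 1 bounds the rate by
$$s/m\ge c_t\,\delta^{\,1-1/a(t)}.$$
The constant supplied by the proof is very small, so the content of this bound is its exponent as $\delta\to0$.

Equivalently, reaching space $O(n(m/n)^{1/\alpha})$ for a large integer $\alpha$ takes at least $1.29\alpha-O(1)$ non-adaptive probes. By (2), $2\alpha+1$ probes suffice.

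### B. Comparison to other models

Dhamapurkar, Garg, Paraashar and Radhakrishnan [14] show that $t$ non-adaptive quantum probes need only $O(t\,m^{1/t})$ bits when $n$ is constant. Theorem 1 therefore separates the classical and quantum exponents by a constant factor. The ratio previously known, $t/(t-1)$, tends to one.

Our argument gives nothing new for adaptive classical probes. Lemma 4 relies on all accepted patterns being read from the same $t$ positions.

### C. Relation to defect-correcting designs

Consider the bipartite model of [1] with $m$ primary nodes of degree $t$, and allow only labelings with at most $n$ ones. If each primary node must match a majority of its neighbors, Corollary 3 requires $\Omega_t(n(m/n)^{1/\lceil t/2\rceil})$ redundant nodes.

Theorem 1 shows that replacing the vote by an arbitrary rule cannot lower the exponent below $1/\lceil0.773t\rceil$. Thus a constant-factor loss in the exponent is unavoidable once the wires are fixed in advance, whatever the decoder.

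### D. Stochastic sets

The loss is a worst-case effect. Use rule (1) with $t$ disjoint tables of $\lceil n(m/\eta)^{1/t}\rceil$ bits each and independent uniform addresses. Set to one exactly the bits read by members.

A given nonmember is then accepted with probability at most $\eta/m$. By averaging, some wiring correctly stores a fraction $1-\eta$ of all $n$-sets. For fixed $n$ and $\eta$, this uses $O(m^{1/t})$ bits. No argument based on a uniformly random stored set can therefore prove Theorem 1.

### E. Open problems

We have not closed the gap. For arbitrary decoders and large $t$, the optimal exponent lies between $(1.29-o(1))/t$ and $(2+o(1))/t$. The following questions remain.

- Is majority decoding asymptotically optimal? By Theorem 2, it would suffice to find, for every decoder, a test and a tree with $\max(d,k)\le(1/2+o(1))t$. A different method may be needed for decoders whose accepted patterns form a sparse, unstructured code.
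- What are the exact exponents for small $t$? For $t=5$, the exponent now lies between $1/3$ and $1/2$.
- How large must $n$ be, in terms of $t$, before the exponent $1/t$ fails by a constant factor?
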